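\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sign}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\intzi}{\int_0^\infty}

\begin{document}

\title[Convergence in a hyperbolic Kompaneets model]
{A short proof of convergence to equilibrium in a hyperbolic model for the Kompaneets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kompaneets equation, Bose--Einstein condensation, entropy solutions}
\subjclass[2020]{35Q85, 35L65, 35B40}

\begin{abstract}
The Kompaneets equation describes how Compton scattering reshapes the spectrum of photons in a plasma.
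Ballew, Iyer and Pego studied a hyperbolic model for it, and proved that the model is well posed, that its photon number never increases, and that each solution tends to an equilibrium.
We give a short, self-contained proof of their theorem.
The distance to the largest equilibrium, weighted by the photon energy, dissipates the absolute value of the flux.
The flux is therefore integrable in space and time, and convergence follows directly.
We also compute the limiting equilibrium, and hence the mass of the Bose--Einstein condensate, from the initial data.
\end{abstract}

\maketitle

\section{Introduction}\label{sxnIntro}

Photons in a hot, dilute plasma exchange energy with the electrons mainly through Compton scattering.
If the plasma is homogeneous, isotropic and isothermal, the number density $n(t,x)$ of photons with energy $x>0$ obeys the equation of Kompaneets~\cite{Komp},
\begin{equation}\label{eqnKomp}
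  \partial_t n=\partial_x\bigl(x^2\partial_x n+(x^2-2x)n+n^2\bigr).
\end{equation}
Its divergence form suggests that the total photon number
\[
  N[n]=\intzi n\,dx
\]
is conserved.
However, the equilibria $x^2/(e^{x+\mu}-1)$, $\mu\ge0$, hold at most $2\zeta(3)$ photons.
Any excess escapes through $x=0$, and this out-flux is customarily read as the growth of a Bose--Einstein condensate.

Zel'dovich and Levich~\cite{ZL} explained the out-flux by means of shock waves, and Escobedo, Herrero and Vel\'azquez~\cite{EHV} constructed solutions of~\eqref{eqnKomp} for which it begins in finite time.
The long-time dynamics were first described for simplified equations.
Levermore, Liu and Pego~\cite{LLP} treated a parabolic model on a bounded interval, using a universal super-solution and an argument of LaSalle type.
Ballew, Iyer and Pego~\cite{BIP} treated the hyperbolic model below.
Later these five authors proved convergence for~\eqref{eqnKomp} itself~\cite{BILLP}, by combining the quantum entropy with LaSalle's principle.

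The model of~\cite{BIP} omits the term $x^2\partial_x n$ from~\eqref{eqnKomp}.
It reads
\begin{equation}\label{eqnModel}
  \partial_t n+\partial_x F(x,n)=0,\qquad
  F(x,n)=n\,(g(x)-n),\qquad g(x)=2x-x^2,
\end{equation}
for $t,x>0$, with the condition
\begin{equation}\label{eqnBC}
  F(x,n)\to0\quad\text{as }x\to\infty
\end{equation}
and no condition at $x=0$.
Solutions are understood in the entropy sense of Kruzhkov~\cite{Kruz}, which is recalled in Section~\ref{sxnEntropy}.
Our purpose is to give a simpler proof of the main theorem of~\cite{BIP}.

\begin{theorem}[Ballew, Iyer and Pego]\label{thmMain}
Let $n_0\in L^1(0,\infty)$ be non-negative with bounded support.
Then \eqref{eqnModel}--\eqref{eqnBC} has exactly one non-negative entropy solution $n$ with initial data $n_0$.
It is defined for all $t\ge0$, and
\begin{equation}\label{eqnBounds}
  n\in L^\infty\bigl([0,\infty);L^1[0,\infty)\bigr),\qquad
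  (1-e^{-t})\,n\in L^\infty\bigl([0,\infty);\operatorname{BV}[0,\infty)\bigr).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item
The non-negative stationary entropy solutions are precisely the functions
\[
  \hat n_\alpha=g\,\mathbf 1_{(\alpha,2)},\qquad 0\le\alpha\le2,
\]
and there is exactly one $\alpha$ such that $n(t,\cdot)\to\hat n_\alpha$ in $L^1(0,\infty)$ as $t\to\infty$.
\item
The photon number $N[n(t,\cdot)]$ is non-increasing in $t$.
\end{enumerate}
\end{theorem}

The proof rests on the observation that the flux is positive exactly where $n$ lies strictly between $0$ and the largest equilibrium $\hat n_0$.
Kruzhkov's inequality for the pair $n$, $\hat n_0$ therefore takes the form
\[
  \partial_t|n-\hat n_0|-\partial_x|F(x,n)|\le0.
\]
Multiplying by $x$ and integrating gives
\begin{equation}\label{eqnDissipation}
  \intzi\!\!\intzi|F(x,n)|\,dx\,dt\le\intzi x\,|n_0-\hat n_0|\,dx.
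\end{equation}
By the equation, $\int\varphi n\,dx$ then has an integrable time derivative for every test function $\varphi(x)$.
So the whole trajectory converges, and its limit has zero flux.

In~\cite{BIP}, convergence is obtained by constructing a time-dependent super-solution, transferring it through a viscous approximation, and reconstructing each subsequential limit from its distances to all the equilibria.
Estimate~\eqref{eqnDissipation} replaces these steps.
We also shorten the proof of well-posedness, by posing the viscous problem on a bounded interval with zero boundary values.
This removes the extension of the flux to the whole line, the barriers outside the support, and the separate lemma on propagation of the support.
No boundary traces are needed, and uniqueness is proved without assuming~\eqref{eqnBounds}.

The remaining tools are classical.
As in~\cite{BIP}, we use Kruzhkov's doubling of variables and a maximum principle proof of Oleinik's one-sided bound~\cite{Ole}; both are carried out in full below.
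Vanishing viscosity with Dirichlet data goes back to Bardos, le~Roux and N\'ed\'elec~\cite{BLN}.
Weighted $L^1$ estimates with a cutoff at the origin are used for uniqueness in~\cite{LLP}, and Dolbeault and Escobedo~\cite{DE} used weighted $L^1$ distances to study the large-time behavior of conservation laws.
For earlier work on convergence with a position-dependent flux, see Dafermos~\cite{Daf}.
To our knowledge,~\eqref{eqnDissipation} has not been noticed before.

The value of $\alpha$ is left undetermined in~\cite{BIP}.
Our second result, which is not used in the proof of Theorem~\ref{thmMain}, identifies it.

\begin{proposition}\label{ppnAlpha}
In Theorem~\ref{thmMain}, the total number of photons lost is
\[
  N[n_0]-N[\hat n_\alpha]=\max_{y\ge0}\int_0^y(n_0-\hat n_0)\,dx.
\]
\end{proposition}

This determines $\alpha$, because $N[\hat n_\alpha]$ is strictly decreasing in $\alpha$.
In particular, a condensate forms if and only if some interval $[0,y]$ initially holds more photons than it does in the equilibrium $\hat n_0$.

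\subsection*{Plan of this paper}
Section~\ref{sxnMain} states the lemmas we need and deduces Theorem~\ref{thmMain} from them.
Section~\ref{sxnEntropy} defines entropy solutions and proves the contraction estimate, and Section~\ref{sxnExistence} constructs the solution.
Proposition~\ref{ppnAlpha} is proved in Section~\ref{sxnAlpha}.

\section{Proof of the main theorem}\label{sxnMain}

We describe the three ingredients in turn, and then assemble them.
Throughout, $\norm{\cdot}$ is the $L^1$ norm in $x$, and $n(t)$ stands for $n(t,\cdot)$.

\subsection{Stationary solutions}

The first lemma is a direct check of the definition, and is proved in Section~\ref{sxnEntropy}.
The second lets us recognize the equilibria.

\begin{lemma}\label{lmaStationary}
Each $\hat n_\alpha$ is a stationary entropy solution.
\end{lemma}

\begin{lemma}\label{lmaZeroFlux}
Suppose that $v\ge0$, that $F(x,v(x))=0$ for a.e.\ $x>0$, and that $v(x)+Lx$ is non-decreasing for some constant $L$.
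Then $v=\hat n_\alpha$ a.e.\ for some $\alpha\in[0,2]$.
\end{lemma}

\begin{proof}
We may take $v$ right-continuous, so that $v(g-v)=0$ everywhere.
Then $v=0$ on $[2,\infty)$.
On $(0,2)$ the quotient $v/g$ takes only the values $0$ and $1$ and has one-sided limits at every point, so it is locally a step function.
Its jumps are all upward, and hence it is non-decreasing.
\end{proof}

\subsection{Existence and regularity}

Fix $R>2$ such that $n_0$ vanishes outside $[0,R]$, and set
\[
  \ell(t)=2R+\frac1t.
\]
The next lemma is proved in Section~\ref{sxnExistence}.

\begin{lemma}\label{lmaExistence}
There is a non-negative entropy solution $n\in C([0,\infty);L^1)$ with $n(0)=n_0$ for which $N[n(t)]$ is non-increasing.
For every $t>0$,
\begin{equation}\label{eqnOleinik}
  n(t,x)=0\ \text{ for }x\ge R,
  \qquad
  x\mapsto n(t,x)+\ell(t)x\ \text{ is non-decreasing}.
\end{equation}
\end{lemma}

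On $[0,R]$ the monotone function in~\eqref{eqnOleinik} takes values in $[0,R\ell(t)]$.
Thus any non-negative function satisfying~\eqref{eqnOleinik} also satisfies
\begin{equation}\label{eqnBV}
  0\le n(t,x)\le R\ell(t),\qquad \operatorname{TV}[n(t)]\le2R\ell(t).
\end{equation}

\subsection{A weighted contraction estimate}

Kruzhkov's entropy flux for~\eqref{eqnModel} is
\[
  Q(x,a,b)=\sgn(a-b)\bigl(F(x,a)-F(x,b)\bigr)=|a-b|\,\bigl(g(x)-a-b\bigr).
\]
For $a\ge0$ we have the key identity
\begin{equation}\label{eqnKey}
  Q\bigl(x,a,\hat n_0(x)\bigr)=-|F(x,a)|.
\end{equation}
Indeed, both sides equal $-a\,|a-g(x)|$, whether $\hat n_0(x)=g(x)\ge0$ or $\hat n_0(x)=0\ge g(x)$.
The following estimate, proved in Section~\ref{sxnEntropy}, yields both uniqueness and~\eqref{eqnDissipation}.

\begin{lemma}\label{lmaContraction}
Let $n$ and $m$ be non-negative entropy solutions with initial data $n_0,m_0\in L^1$.
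Let $w=w(x)\ge0$ be bounded, Lipschitz and non-decreasing.
Then for a.e.\ $T>0$,
\[
  \intzi w\,|n(T)-m(T)|\,dx-\int_0^T\!\!\intzi w'\,Q(x,n,m)\,dx\,dt
  \le\intzi w\,|n_0-m_0|\,dx.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thmMain}}

Lemma~\ref{lmaExistence} gives existence and part~(2).
Together with~\eqref{eqnBV} it gives~\eqref{eqnBounds}, since $(1-e^{-t})\ell(t)\le2R+1$.
Uniqueness is Lemma~\ref{lmaContraction} with $w=1$.

To prove convergence, apply Lemma~\ref{lmaContraction} with $m=\hat n_0$ and $w=\min(x,R)$.
By~\eqref{eqnKey}, and because $n$ vanishes for $x\ge R$, letting $T\to\infty$ gives~\eqref{eqnDissipation}.
Hence, for each $\varphi\in C_c^\infty(0,\infty)$, the derivative
\[
  \frac{d}{dt}\intzi\varphi\,n\,dx=\intzi\varphi'F(x,n)\,dx
\]
is integrable over $t\in(0,\infty)$.
So $n(t)$ converges in the sense of distributions as $t\to\infty$.
By~\eqref{eqnBV} and Helly's theorem, $\{n(t)\}_{t\ge1}$ is relatively compact in $L^1$, and thus $n(t)$ converges in $L^1$ to some $v\ge0$.

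The functions $n(t)$, $t\ge1$, are uniformly bounded and supported in $[0,R]$, so $\norm{F(\cdot,n(t))}\to\norm{F(\cdot,v)}$.
This limit is zero by~\eqref{eqnDissipation}.
By~\eqref{eqnOleinik}, $v+2Rx$ is non-decreasing after modification on a null set.
Lemma~\ref{lmaZeroFlux} now shows that $v=\hat n_\alpha$ for some $\alpha$, which is unique because the $\hat n_\alpha$ are distinct in $L^1$.

Finally, let $v\ge0$ be any stationary entropy solution.
Its flux is constant, and the constant is zero by the condition at infinity.
Thus $v$ vanishes for $x>2$, and what we have just proved applies with $n_0=v$.
Hence $v$ is one of the $\hat n_\alpha$.
The converse is Lemma~\ref{lmaStationary}.
\qed

\section{Entropy solutions}\label{sxnEntropy}

We use the definition of~\cite{BIP}, and make explicit the sense in which the initial data is attained.
Let $\Omega=(0,\infty)^2$ and $\sgn0=0$.

\begin{definition}\label{dfnEntropy}
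A function $n$ is an \emph{entropy solution} of \eqref{eqnModel}--\eqref{eqnBC} with initial data $n_0$ if the following hold for every $T>0$.
\begin{enumerate}
\item
We have $n\in L^1((0,T)\times(0,\infty))\cap L^1((0,T);L^2(0,\infty))$, the flux $F(x,n)$ is locally integrable in $\Omega$, and~\eqref{eqnModel} holds in the sense of distributions.
\item
For all $k\in\mathbb R$ and all non-negative $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eqnEntropy}
  \iint_\Omega\Bigl(|n-k|\,\partial_t\phi+Q(x,n,k)\,\partial_x\phi-\sgn(n-k)\,k\,g'\phi\Bigr)\,dx\,dt\ge0.
\end{equation}
\item
$\int_0^T|F(x,n(t,x))|\,dt\to0$ as $x\to\infty$.
\item
$n(t)\to n_0$ in $L^1_\loc(0,\infty)$ as $t\to0$, outside a null set of times.
\end{enumerate}
\end{definition}

\subsection{The equilibria}

\begin{proof}[Proof of Lemma~\ref{lmaStationary}]
Since $F(x,\hat n_\alpha)=0$, only~\eqref{eqnEntropy} needs checking.
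Put $\sigma=\sgn(\hat n_\alpha-k)$, which is a step function.
Then $Q(x,\hat n_\alpha,k)=-\sigma F(x,k)$, and~\eqref{eqnEntropy} says that the measure $F(x,k)\,\partial_x\sigma$ is non-negative.
For $k\le0$ this measure is zero.
For $k>0$, the function $\sigma$ can jump at points where $g=k$, and there $F(x,k)=0$.
Its only other possible jump is an upward one at $x=\alpha$ when $k<g(\alpha)$, and there $F(\alpha,k)>0$.
\end{proof}

\subsection{Contraction}

\begin{proof}[Proof of Lemma~\ref{lmaContraction}]
We first show, by Kruzhkov's method, that
\begin{equation}\label{eqnKruzhkov}
  \partial_t|n-m|+\partial_xQ(x,n,m)\le0\quad\text{in }\mathcal D'(\Omega).
\end{equation}
Let $\phi\in C_c^\infty(\Omega)$ be non-negative, let $\rho_\delta$ be a standard mollifier on $\mathbb R^2$, and put $\omega=\rho_\delta(t-s,x-y)$ and $\Phi=\phi(t,x)\,\omega$, with $\delta$ small.
Write $n=n(t,x)$ and $m=m(s,y)$.
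Use~\eqref{eqnEntropy} for $n$ with $k=m$, and for $m$ with $k=n$, both with the test function $\Phi$.
Integrating in the remaining variables and adding gives
\begin{multline*}
  \iint_\Omega\iint_\Omega\Bigl(
  \bigl[\,|n-m|\,\partial_t\phi+Q(x,n,m)\,\partial_x\phi\,\bigr]\omega
  +|n-m|\,\partial_y\bigl[(g(y)-g(x))\Phi\bigr]\\
  +\sgn(n-m)\,m\,\bigl(g'(y)-g'(x)\bigr)\Phi\Bigr)\,dy\,ds\,dx\,dt\ge0.
\end{multline*}
We let $\delta\to0$, using the continuity of translations in $L^1_\loc$.
Since $Q=g|n-m|-|n^2-m^2|$, and the squares are locally integrable by Definition~\ref{dfnEntropy}(1), the first term converges to the integral that appears in the weak form of~\eqref{eqnKruzhkov}.
The last term contributes $O(\delta)$.
In the middle term, the kernel $\partial_y[(g(y)-g(x))\Phi]$ is $O(\delta^{-2})$, is supported where $|(t-s,x-y)|\le\delta$, and has zero integral in $y$.
We may therefore subtract $|n(t,x)-m(t,x)|$ from the factor $|n-m|$.
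What remains of that factor is at most $|m(s,y)-m(t,x)|$ in absolute value, so this term also tends to zero.
This proves~\eqref{eqnKruzhkov}.

Next, for integers $j\ge2$, let $\zeta_j(x)=\min(jx-1,\,1,\,j+1-x)_+$.
This cutoff rises on $(1/j,2/j)$, where $Q\le2x|n-m|$, and falls on $(j,j+1)$, where we use $|Q|\le|F(x,n)|+|F(x,m)|$.
Testing~\eqref{eqnKruzhkov} with $w\zeta_j$ gives, for a.e.\ $0<s<T$,
\begin{multline*}
  \Bigl[\intzi w\zeta_j\,|n-m|\,dx\Bigr]_{t=s}^{t=T}
  -\int_s^T\!\!\intzi w'\zeta_j\,Q\,dx\,dt\\
  \le(\sup w)\int_0^T\Bigl(4\int_0^{2/j}|n-m|\,dx
  +\int_j^{j+1}\bigl(|F(x,n)|+|F(x,m)|\bigr)\,dx\Bigr)dt.
\end{multline*}
The right side tends to zero as $j\to\infty$, by parts (1) and (3) of Definition~\ref{dfnEntropy}.
Let $s\to0$, using part~(4), and then let $j\to\infty$.
Fatou's lemma applies to the term containing $Q$, because $w'$ is non-negative and bounded, and $-Q$ is bounded below by the integrable function $-|n-m|$.
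The result is the stated inequality.
\end{proof}

\section{Existence and regularity of entropy solutions}\label{sxnExistence}

This section proves Lemma~\ref{lmaExistence}.

\subsection{The viscous problem}

Let $\eps$ run through a sequence in $(0,1]$ tending to zero, and choose non-negative $n_0^\eps\in C_c^\infty(0,R)$ converging to $n_0$ in $L^1$.
Write
\[
  P_\eps b=\partial_tb+\partial_x\bigl[F(x,b)\bigr]-\eps\,\partial_x^2b,
\]
and consider the problem
\begin{equation}\label{eqnViscous}
  P_\eps n^\eps=0\ \text{ for }0<x<R,\qquad
  n^\eps(t,0)=n^\eps(t,R)=0,\qquad n^\eps(0)=n_0^\eps.
\end{equation}
The Cole--Hopf substitution $n^\eps=\eps\,\partial_x\psi/\psi$ (see~\cite{Hopf}) reduces this to
\[
  \partial_t\psi+g\,\partial_x\psi=\eps\,\partial_x^2\psi,\qquad
  \partial_x\psi\big|_{x=0,R}=0,\qquad
  \psi(0,x)=\exp\Bigl(\frac1\eps\int_0^xn_0^\eps\Bigr).
\]
A linear, uniformly parabolic Neumann problem with smooth coefficients, and with smooth data compatible to all orders, has a solution in $C^\infty([0,\infty)\times[0,R])$; see \cite[Chapter~IV, Theorem~5.3]{LSU}.
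Our data is compatible because it is constant near each endpoint.
The maximum principle, applied to $\psi$ and to $\partial_x\psi$, gives $\psi\ge1$ and $\partial_x\psi\ge0$.
Thus~\eqref{eqnViscous} has a smooth solution $n^\eps\ge0$, which we extend by zero to $x>R$.

\subsection{A one-sided Lipschitz bound}

We claim that $p=\partial_xn^\eps$ satisfies $p>-\ell(t)$ on $(0,\infty)\times[0,R]$.
Differentiating~\eqref{eqnViscous} and using $g''=-2$, we get
\[
  \partial_tp+(g-2n^\eps)\,\partial_xp-\eps\,\partial_x^2p=2p^2-2g'p+2n^\eps.
\]
The claim holds for small $t$.
If it fails, there is a first time $t$ at which $p(t,\cdot)$ has minimum $-\ell(t)$, attained at some point $x$.
There are three cases.
\begin{itemize}
\item
If $x=0$, then $p\ge0$ there, since $n^\eps\ge0=n^\eps(t,0)$.
This contradicts $p=-\ell$.
\item
If $x=R$, then~\eqref{eqnViscous} gives $\eps\,\partial_xp=g(R)\,p>0$ there, because $R>2$.
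So $p$ is smaller just to the left of $R$, a contradiction.
\item
If $0<x<R$, then $\partial_xp=0$, $\partial_x^2p\ge0$ and $\partial_tp\le-\ell'=1/t^2$.
But $g'\ge-2R$, so the equation gives $\partial_tp\ge2\ell(\ell-2R)>1/t^2$, again a contradiction.
\end{itemize}
The claim follows.
Hence $n^\eps$ satisfies~\eqref{eqnOleinik} and~\eqref{eqnBV}.

\subsection{Compactness in $L^1$}

One computation gives both compactness and the entropy inequality.
Let $b(t,x)$ be smooth, and set $d=n^\eps-b$ and $c=g-n^\eps-b$, so that
\[
  \partial_td+\partial_x(cd)-\eps\,\partial_x^2d=-P_\eps b.
\]
For $\delta>0$ put $\eta=(d^2+\delta^2)^{1/2}$, and multiply by $d/\eta$.
Since $\eta$ is a convex function of $d$ and $0\le\eta-d^2/\eta\le\delta$, we obtain
\begin{equation}\label{eqnKato}
  \partial_t\eta+\partial_x(c\eta)-\eps\,\partial_x^2\eta
  \le-\frac d\eta\,P_\eps b+\delta\,|\partial_xc|.
\end{equation}
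If $b$ vanishes at $x=0$ and $x=R$, then $\eta=\delta$ and $\partial_x\eta=0$ at these points.
Integrating over $(0,R)$ and letting $\delta\to0$ then gives
\begin{equation}\label{eqnStability}
  \norm{n^\eps(t)-b(t)}\le\norm{n^\eps(s)-b(s)}+\int_s^t\norm{P_\eps b}\,dr,\qquad0\le s\le t.
\end{equation}
The choice $b=0$ shows that $N[n^\eps(t)]$ is non-increasing.
The choices $b=n^\eps(\cdot+h)$ and $b=\varphi\in C_c^\infty(0,R)$ show that, for $h>0$,
\[
  \norm{n^\eps(t+h)-n^\eps(t)}\le\norm{n^\eps(h)-n_0^\eps}\le2\norm{n_0^\eps-\varphi}+C_\varphi h,
\]
with $C_\varphi$ independent of $\eps$.
As the sequence $(n_0^\eps)$ converges in $L^1$, finitely many $\varphi$ suffice to approximate all of its terms to any given accuracy.
So the maps $t\mapsto n^\eps(t)\in L^1$ are equicontinuous on $[0,\infty)$.

For each $t>0$ their values are relatively compact, by~\eqref{eqnBV} and Helly's theorem, and at $t=0$ they converge.
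By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^1)$ for every $T$.
The limit $n$ is non-negative, equals $n_0$ at $t=0$, has non-increasing photon number, and satisfies~\eqref{eqnOleinik} and~\eqref{eqnBV}.

\subsection{The entropy inequality}

Take $b=k$ in~\eqref{eqnKato}, so that $P_\eps b=kg'$.
The inequality also holds for $x>R$, where $n^\eps=0$ solves the viscous equation.
Across $x=R$ the functions $\eta$ and $c\eta$ are continuous.
The jump of $\partial_x\eta$ there is at most $\ell(t)$ in size, because $-\ell(t)<\partial_xn^\eps(t,R^-)\le0$.
Further, \eqref{eqnBV} bounds $\partial_xc$ in $L^1_\loc(\Omega)$ uniformly in $\eps$.
Therefore, for non-negative $\phi\in C_c^\infty(\Omega)$,
\[
  \iint_\Omega\Bigl(\eta\,\partial_t\phi+c\eta\,\partial_x\phi+\eps\,\eta\,\partial_x^2\phi-\frac d\eta\,kg'\phi\Bigr)\,dx\,dt\ge-C(\eps+\delta),
\]
with $C$ independent of $\eps$ and $\delta$.
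The $n^\eps$ are uniformly bounded on the support of $\phi$.
Letting first $\eps\to0$ and then $\delta\to0$ gives~\eqref{eqnEntropy}.

Taking $k$ below and above the range of $n$ on the support of $\phi$ gives the weak form of~\eqref{eqnModel}.
Also $\norm{n(t)}_{L^2}^2\le R\,\ell(t)\,N[n_0]$, so $n\in L^1((0,T);L^2)$.
Parts (3) and (4) of Definition~\ref{dfnEntropy} hold because $n$ vanishes for $x\ge R$ and belongs to $C([0,\infty);L^1)$.
This completes the proof of Lemma~\ref{lmaExistence}, and with it that of Theorem~\ref{thmMain}.
\qed

\section{The limiting equilibrium}\label{sxnAlpha}

We identify $\alpha$ through a conserved quantity.
It is an analogue of the invariants that Lax~\cite{Lax} found for convex conservation laws whose flux does not depend on position.

\begin{proof}[Proof of Proposition~\ref{ppnAlpha}]
Define
\[
  z(t,y)=\int_0^y\hat n_0\,dx+\int_y^\infty n(t,x)\,dx,\qquad M(t)=\min_{y\ge0}z(t,y).
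\]
The minimum exists because $z$ is constant in $y$ for $y\ge R$.
The function $M$ is continuous on $[0,\infty)$, and
\[
  M(0)=N[n_0]-\max_{y\ge0}\int_0^y(n_0-\hat n_0)\,dx.
\]
Since $n(t)\to\hat n_\alpha\le\hat n_0$, we also have $M(t)\to N[\hat n_\alpha]$ as $t\to\infty$.
It is therefore enough to show that $M$ is constant on $[\tau,\infty)$ for each $\tau>0$.
Below, $C$ denotes constants depending only on $\tau$ and $R$.

For $t\ge\tau$ we have $\partial_tz=F(y,n)$ and $\partial_yz=\hat n_0-n$ a.e., so $z$ and $M$ are Lipschitz.
The flux equals $n\,\partial_yz$ for $y<2$, equals $(n-g)\,\partial_yz$ for $2<y<R$, and vanishes for $y>R$.
Hence $|\partial_tz|\le C|\partial_yz|$.

By~\eqref{eqnOleinik}, $\partial_y^2z\le K$ in the sense of distributions, where $K=2+\ell(\tau)$.
Where $q=\partial_yz(t,y)$ exists, it satisfies $q\le2y\le Ky$.
Thus $y-q/K\ge0$, and
\[
  M(t)\le z(t,y-q/K)\le z(t,y)-\frac{q^2}{2K}.
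\]
It follows that $|\partial_tz|\le C(z-M)^{1/2}$ a.e.
So for $s,t\ge\tau$,
\[
  |z(t,y)-z(s,y)|\le C\,\Bigl|\int_s^t\bigl(z(r,y)-M(r)\bigr)^{1/2}dr\Bigr|,
\]
first for a.e.\ $y$, and then for all $y\ge0$ by continuity.

Choose $y$ with $z(s,y)=M(s)$.
Then $z(r,y)-M(r)\le C|r-s|$, and consequently
\[
  M(t)\le z(t,y)\le M(s)+C|t-s|^{3/2}.
\]
Exchanging $s$ and $t$ gives $|M(t)-M(s)|\le C|t-s|^{3/2}$, so $M$ is constant.
\end{proof}

\end{document}
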